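\documentclass[11pt,a4paper,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1.02in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
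\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A five-point inequality for multiplicities of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The invariants of a product of five irreducible representations can be
decomposed according to the types of any two disjoint pairs of factors.  We
prove a sharp quadratic inequality for the resulting multiplicities.  For the
classical groups it holds when four of the representations are arbitrary and
the fifth is the vector representation.  Its analogue for weight
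multiplicities holds for every compact connected group, with two arbitrary
factors and one minuscule factor.  Its analogue for sums of adjoint orbits
holds in every simple type, with no distinguished small factor.

The Hodge--Riemann inequalities for skew Schur polynomials are a special case
with two vector factors, and the general inequality does not follow from
realizability as a volume polynomial.  The proof uses the infinitesimal braid
relations in place of a projective model.  We deduce two spectral gap bounds
that are independent of the group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Multiplicities of representations of a compact connected Lie group become
log-concave in the semiclassical limit~\cite{Ok96}.  Okounkov asked how much of
this survives for the multiplicities themselves, and why~\cite{Ok03}.  His
conjecture for Littlewood--Richardson coefficients is false~\cite{CDW}.  On the
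other hand, Huh--Matherne--M\'esz\'aros--St.~Dizier~\cite{HMMS} showed that
normalized Schur polynomials are Lorentzian in the sense of
Br\"and\'en--Huh~\cite{BH}.  In particular, Kostka numbers are log-concave
along roots.  Nguyen-Dang~\cite{ND} obtained the same conclusion for skew
Schur and skew Schur $P/Q$-functions from volume models over Richardson
varieties.  These models depend on a coincidence between multiplicities and
Schubert intersection numbers.  For other groups even the statement has to
change, since log-concavity along roots fails for $\mathfrak{sp}_4$.

We give an inequality that makes sense for every compact group $K$.  Let
$U_1,\dots,U_5$ be irreducible representations with
\[
 W=(U_1\otimes\dots\otimes U_5)^K\neq0 .
\]
Let $\cP$ be the set of the ten two-element subsets of $[5]=\{1,\dots,5\}$, and
write $e\perp f$ when $e,f\in\cP$ are disjoint.  The \emph{channel} $X_{ij}$ is
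the type of $U_i\otimes U_j$ in a uniformly random invariant.  Two disjoint
channels have a joint law.  With $c(U,U',U'')=\dim(U\otimes U'\otimes U'')^K$,
it is
\begin{equation}\label{eq:law}
 \Pr(X_{12}=\pi,\ X_{34}=\sigma)
 =\frac{c(U_1,U_2,\pi^*)\,c(U_3,U_4,\sigma^*)\,c(\pi,\sigma,U_5)}{\dim W},
\end{equation}
and similarly for the other disjoint pairs.  The \emph{five-point inequality}
is the statement that, for all real functions $h_e$,
\begin{equation}\label{eq:five}
 \sum_{e\in\cP}\sum_{f\perp e}\Cov\bigl(h_e(X_e),h_f(X_f)\bigr)
 \leq\sum_{e\in\cP}\Var h_e(X_e).
\end{equation}
Take $h_{12}=g$, take $h_f=\E[g(X_{12})\mid X_f]$ for $f\perp12$, and let the
other functions vanish.  Then \eqref{eq:five} becomes
\begin{equation}\label{eq:monogamy}
 \sum_{f\in\{34,35,45\}}\Var\E\bigl[g(X_{12})\mid X_f\bigr]\leq\Var g(X_{12}).
\end{equation}
Thus the trivial bound for each of the three terms also bounds their sum.

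\subsection{Main results}

\begin{theorem}[Tensor product multiplicities]\label{thm:A}
Let $K$ be $U(n)$, $\Sp(n)$ or $\Spin(2n+1)$.  Let $U_1,\dots,U_4$ be arbitrary
irreducible representations and let $U_5$ be the vector representation.  Then
the five-point inequality \eqref{eq:five} holds.
\end{theorem}

This is part of Theorem~\ref{thm:classical}, which also treats type~$D$.
Equality holds in \eqref{eq:five} when every $h_e$ is the Casimir eigenvalue
(Remark~\ref{rem:sharp}).

An irreducible representation is \emph{minuscule} if its weights form one Weyl
orbit.  The second theorem applies to exterior powers, to spin representations,
and to the smallest representations of $E_6$ and $E_7$.

\begin{theorem}[Weight multiplicities]\label{thm:B}
Let $K$ be a compact connected Lie group.  Let $U,U',U''$ be irreducible
representations, at least one of them minuscule, and let $\mu$ be a weight of
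their tensor product.  Choose weights $\eta,\eta',\eta''$ with sum $\mu$, with
probability proportional to $\dim U[\eta]\dim U'[\eta']\dim U''[\eta'']$.  Then,
for all real functions $f,f',f''$,
\begin{equation}\label{eq:three}
 \Var\bigl(f(\eta)+f'(\eta')+f''(\eta'')\bigr)
 \leq2\bigl(\Var f(\eta)+\Var f'(\eta')+\Var f''(\eta'')\bigr).
\end{equation}
\end{theorem}

In the semiclassical limit no small factor is needed.  Let $\fk$ be the Lie
algebra of $K$.  For $A\in\fk$, let $[A]$ be the point of the closed positive
Weyl chamber $\ft_+$ conjugate to $A$.  For matrices this is the spectrum.

\begin{theorem}[Sums of adjoint orbits]\label{thm:C}
Let $K$ be compact and connected with $\fk$ simple.  Let $A_1,\dots,A_4$ be
independent and uniformly distributed on four adjoint orbits, and suppose that
$A_5=-(A_1+\dots+A_4)$ has a density on $\fk$.  Put $X_{ij}=[A_i+A_j]$ and
$Y=[A_5]$.  If $h_e=h_e(X_e,Y)$ are real and square integrable, with
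$\E[h_e\mid Y]=0$, then
\[
 \sum_{e\in\cP}\sum_{f\perp e}\E[h_eh_f]\leq\sum_{e\in\cP}\E[h_e^2].
\]
\end{theorem}

The density hypothesis holds as soon as one orbit is regular and another is
nonzero.  Theorems~\ref{thm:B} and~\ref{thm:C} are proved in
Sections~\ref{sec:weights} and~\ref{sec:orbits}.

We do not prove \eqref{eq:five} for five arbitrary irreducible representations,
and we do not know whether it always holds.  In that generality,
Corollary~\ref{cor:general} gives it with an explicit error term.

\subsection{Method}

The difference of the two sides of \eqref{eq:five} is modeled on the
intersection form of the ten boundary curves of $\overline M_{0,5}$.  These
curves have self-intersection $-1$, and two of them meet when $e\perp f$.  So
\eqref{eq:five} has the shape of a Hodge index theorem, although we construct
no surface.

Instead we use the Casimir operators $\Omega_e$ on $W$, which are the residues
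of the Knizhnik--Zamolodchikov connection.  Their adjoint actions
$D_e=[\Omega_e,\,\cdot\,]$ are self-adjoint operators on $\End W$.  We replace
$h_e$ by $h_e+|D_e|x$ and expand one square.  The braid relations show that the
terms involving $x$ have a favorable sign.  This proves the inequality up to a
contribution from the commutant of the $\Omega_e$ (Theorem~\ref{thm:general}).

The commutant can be large, and the remaining work is to show that it does not
contribute.  For Theorems~\ref{thm:A} and~\ref{thm:B} we prove that a suitable
subalgebra has scalar center.  For Theorem~\ref{thm:C} we prove that the
corresponding Hamiltonian flows are ergodic.

\subsection{Coefficient inequalities and spectral gaps}

Section~\ref{sec:applications} contains the following consequences.
\begin{enumerate}[label=\textup{(\roman*)}]
\item With two vector factors, Theorem~\ref{thm:A} says that an explicit matrix
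of triple multiplicities has at most one positive eigenvalue
(Corollary~\ref{cor:HR}).  This includes the Hodge--Riemann inequalities for
skew Kostka numbers in~\cite{ND}.
\item On a weight space of any product of minuscule representations, the
generator that resamples pairs of weights has no eigenvalue in $(0,1)$
(Corollary~\ref{cor:pairs}).
\item The heat-bath generator for the spectra along an $m$-step bridge, with
increments in one adjoint orbit, has spectral gap at least $1-\cos(\pi/m)$
(Corollary~\ref{cor:bridge}).
\end{enumerate}
Example~\ref{ex:volume} shows that \eqref{eq:three} can fail when characters
are replaced by realizable volume polynomials.

\subsection{Relation to recent work and novelty}

\subsubsection{Lorentzian and volume polynomials}
The Lorentzian property of skew Schur polynomials is due to
Nguyen-Dang~\cite{ND} and, independently, Zhang~\cite{Zhang}.
Nguyen-Dang--Wang~\cite{NDW} extend the volume method to Schubert, key and
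Grothendieck polynomials.  These results concern the coefficients of one
polynomial, tested in two unit directions at a time.  Here one unit direction
is replaced by an arbitrary representation, and both are replaced by orbits in
Theorem~\ref{thm:C}.  Our results do not cover the $P/Q$-functions
of~\cite{ND}.

\subsubsection{The three-row inequality}
Three exterior powers of $\C^n$ with a fixed total weight describe binary
matrices with three rows and fixed margins.  In this case \eqref{eq:three} is
the three-row inequality behind the theorem of Fu--Qin--Wang~\cite{FQW} on the
swap chain, which is the closest earlier result we know.
Theorem~\ref{thm:B} allows any group and two arbitrary factors.  The passage
from three sites to many in Corollary~\ref{cor:pairs} is the method of
Caputo~\cite{Caputo}, and a reduction to three rows is also used in~\cite{FQW}.
Corollary~\ref{cor:bridge} uses the angle method of Kassabov~\cite{Kassabov}.

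\subsubsection{Arrangements and flows}
De Borbon--Panov~\cite{dBP} prove an inequality for weighted hyperplane
arrangements by choosing a Kempf--Ness metric and localizing in codimension
two.  The proof of Theorem~\ref{thm:general} is a linearized argument of the
same kind for the braid arrangement, in which $x$ plays the role of the change
of metric.  It is also in the spirit of the Bochner method of
Shenfeld--van Handel~\cite{SvH}.  Section~\ref{sec:orbits} uses the standard
classical limit of representations~\cite{Simon}, and it derives ergodicity from
transitivity of Hamiltonian flows as in Goldman--Xia~\cite{GX}.

The contributions claimed here are the inequality \eqref{eq:five} in the
settings of Theorems~\ref{thm:A}--\ref{thm:C}, and the operator inequality from
which all three follow.

\subsection*{Organization}
Section~\ref{sec:prelim} sets up the operators, and Section~\ref{sec:general}
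proves the general inequality.  Sections~\ref{sec:classical}--\ref{sec:orbits}
treat tensor products, weights and orbits in turn.
Section~\ref{sec:applications} gives the applications.

\section{Preliminaries}\label{sec:prelim}

Representations are finite dimensional, complex and unitary.  We fix an
invariant inner product on $\fk$ with orthonormal basis $(x_a)$, and put
$\fg=\fk\otimes\C$.  We write $V_\lambda$ for the irreducible representation of
highest weight $\lambda$, and $\rho$ for half the sum of the positive roots.
Let $\cP_0\subset\cP$ be the set of the six pairs contained in $[4]$.

\subsection{Channels and Casimir operators}

For $i\neq j$, let $\Omega_{ij}=-\sum_ax_a^{(i)}x_a^{(j)}$, where the
superscript indicates the tensor factor.  This operator is self-adjoint and
preserves $W$.  On the $\pi$-isotypic part of $U_i\otimes U_j$ it is the scalar
\begin{equation}\label{eq:eigen}
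 \tfrac12\bigl(C(\pi)-C(U_i)-C(U_j)\bigr),
 \qquad C(V_\lambda)=|\lambda+\rho|^2-|\rho|^2 .
\end{equation}
Since $\sum_jx_a^{(j)}$ kills $W$, the following infinitesimal braid relations
hold on $W$:
\begin{equation}\label{eq:braid}
 [\Omega_e,\Omega_f]=0\quad(e\perp f),
 \qquad
 \sum_{j\neq i}\Omega_{ij}=-C(U_i).
\end{equation}

Let $\tau$ be the normalized trace on $\End W$, and give $\End W$ the inner
product $\ip ab=\tau(b^*a)$.  Let $P_e^\pi\in\End W$ be the projection onto the
part where the pair $e$ has type $\pi$.  For $e\perp f$ the projections
$P_e^\pi$ and $P_f^\sigma$ commute, and $\tau(P_e^\pi P_f^\sigma)$ is the
probability \eqref{eq:law}.  We identify $h_e(X_e)$ with the operator
$\sum_\pi h_e(\pi)P_e^\pi$, which commutes with $\Omega_f$ for $f\perp e$.
Expectations then become normalized traces.

\subsection{Two lemmas on matrix algebras}

Let $\cB$ be the unital algebra generated by a set $S$ of self-adjoint
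operators on a finite-dimensional Hilbert space.  Its center is spanned by
self-adjoint elements.

\begin{lemma}\label{lem:factor}
Suppose that the center of $\cB$ consists of scalars.  Then every traceless
element of $\cB$ is orthogonal to the commutant of $\cB$.
\end{lemma}

\begin{proof}
The space factors as $W'\otimes W''$, with $\cB=\End W'\otimes1$ and commutant
$1\otimes\End W''$.  The trace is multiplicative on tensor products.
\end{proof}

\begin{lemma}\label{lem:centralizer}
Let $Z$ be a self-adjoint element of the center of $\cB$, and let $F$ be any
operator.  If $Z$ commutes with $[F,A]$ for every $A\in S$, then $Z$ commutes
with $F$.
\end{lemma}

\begin{proof}
For $A\in S$ we have $[[Z,F],A]=[Z,[F,A]]-[F,[Z,A]]=0$.  Hence $[Z,F]$ commutes
with $\cB$, and in particular with $Z$.  So $[Z,[Z,F]]=0$.  The map
$[Z,\,\cdot\,]$ is diagonalizable, and therefore $[Z,F]=0$.
\end{proof}

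\section{A general five-point theorem}\label{sec:general}

Let $\cH$ be a finite-dimensional Hilbert space with self-adjoint operators
$D_e$, $e\in\cP$, such that
\begin{equation}\label{eq:D}
 [D_e,D_f]=0\quad(e\perp f),\qquad \sum_{j\neq i}D_{ij}=0\quad(i\in[5]).
\end{equation}
Add the second relation over $i\notin e$ and subtract it over $i\in e$.  This
gives
\begin{equation}\label{eq:triangle}
 D_e=\sum_{f\perp e}D_f .
\end{equation}
Let $\Pi$ be the orthogonal projection onto $\cK=\bigcap_e\ker D_e$.  A family
$h=(h_e)_{e\in\cP}$ in $\cH$ is \emph{admissible} if $D_fh_e=0$ whenever
$f\perp e$.  In that case $D_eh_e=0$ as well, by \eqref{eq:triangle}.  For any
family put
\[
 \cQ(h)=\sum_{e\in\cP}\sum_{f\perp e}\ip{h_e}{h_f}-\sum_{e\in\cP}\norm{h_e}^2,
 \qquad s(h)=\sum_{e\in\cP_0}h_e .
\]
If $h_{15}=h_{25}=h_{35}=h_{45}=0$, then
\begin{equation}\label{eq:four}
 \cQ(h)=-\norm{h_{12}-h_{34}}^2-\norm{h_{13}-h_{24}}^2-\norm{h_{14}-h_{23}}^2
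 \leq0 .
\end{equation}

\begin{theorem}[General five-point theorem]\label{thm:general}
Every admissible family $h$ satisfies the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cQ(h)\leq\norm{\Pi s(h)}^2$.
\item $\cQ(h)\leq\cQ(\Pi h)$, where $\Pi h=(\Pi h_e)_e$.
\item If $\Pi h_{i5}=0$ for all $i\in[4]$, then $\cQ(h)\leq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Regard $\cP_0$ as the edge set of the complete graph on $[4]$.  A \emph{block}
is one of its four triangles or one of its three perfect matchings.  Each edge
lies in three blocks, and two distinct edges lie in exactly one common block.
For vectors or operators $y_e$ and a block $p$, write $y_p=\sum_{e\in p}y_e$.
Expanding the squares gives, for any vectors $y_e$,
\begin{equation}\label{eq:blocks}
 \Bigl\lVert\sum_{e\in\cP_0}y_e\Bigr\rVert^2
 =\sum_p\norm{y_p}^2-2\sum_{e\in\cP_0}\norm{y_e}^2 .
\end{equation}

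If $p$ is a triangle, let $p^*\in\cP$ be the complement in $[5]$ of its vertex
set, and put $k_p=h_{p^*}$.  Then $D_p=D_{p^*}$ by \eqref{eq:triangle}.  If $p$
is a matching, put $k_p=h_p$.  In both cases,
\begin{equation}\label{eq:localrel}
 [D_p,D_e]=0,\qquad D_ph_e=0,\qquad D_ek_p=0\qquad(e\in p).
\end{equation}
There are fifteen unordered disjoint pairs $\{e,f\}$.  Twelve have the form
$\{e,p^*\}$ with $e$ in a triangle $p$, and the other three are the matchings.
Hence
\begin{equation}\label{eq:Qblocks}
 \cQ(h)=\sum_p\bigl(2\re\ip{h_p}{k_p}-\norm{k_p}^2\bigr)
 -2\sum_{e\in\cP_0}\norm{h_e}^2 .
\end{equation}

Let $T_e=|D_e|$.  We claim that for every block $p$ and every $x\in\cH$,
\begin{equation}\label{eq:local}
 \norm{h_p+T_px}^2\geq2\re\ip{h_p}{k_p}-\norm{k_p}^2+\norm{D_px}^2 .
\end{equation}
By \eqref{eq:localrel}, the operator $T_p=\sum_{e\in p}|D_e|$ commutes with
$D_p$ and kills $k_p$.  Write $x=x_0+x_1$ with $x_0\in\ker D_p$ and
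$x_1\in(\ker D_p)^\perp$.  Then $h_p+T_px_0$ lies in $\ker D_p$, and $T_px_1$
is orthogonal to this kernel.  So
\[
 \norm{h_p+T_px}^2=\norm{h_p+T_px_0}^2+\norm{T_px_1}^2 .
\]
The first term is at least $2\re\ip{h_p+T_px_0}{k_p}-\norm{k_p}^2$, and
$\ip{T_px_0}{k_p}=0$.  For the second term, note that $T_p\geq\pm D_p$.  The
two operators have a common orthonormal eigenbasis, so
$\norm{T_px_1}\geq\norm{D_px_1}=\norm{D_px}$.  This proves \eqref{eq:local}.

Apply \eqref{eq:blocks} to $y_e=h_e+T_ex$.  Since $T_eh_e=0$, we have
$\norm{y_e}^2=\norm{h_e}^2+\norm{D_ex}^2$.  Put $\Lambda=\sum_{e\in\cP_0}T_e$.
Then \eqref{eq:Qblocks} and \eqref{eq:local} give
\[
 \norm{s(h)+\Lambda x}^2
 \geq\cQ(h)+\sum_p\norm{D_px}^2-2\sum_{e\in\cP_0}\norm{D_ex}^2
 =\cQ(h)+\Bigl\lVert\sum_{e\in\cP_0}D_ex\Bigr\rVert^2\geq\cQ(h),
\]
where the equality is \eqref{eq:blocks} again.  The kernel of $\Lambda$ is
$\bigcap_{e\in\cP_0}\ker D_e$, which equals $\cK$ by \eqref{eq:D}.  So the image
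of $\Lambda$ is $\cK^\perp$, and we may choose $x$ with
$s(h)+\Lambda x=\Pi s(h)$.  This proves~(i).

The family $h-\Pi h$ is admissible, so $\cQ(h-\Pi h)\leq0$ by~(i).  By
orthogonality, $\cQ(h)=\cQ(\Pi h)+\cQ(h-\Pi h)$.  This proves~(ii), and (iii)
follows from (ii) and \eqref{eq:four}.
\end{proof}

From now on we take $\cH=\End W$ and $D_e=[\Omega_e,\,\cdot\,]$.  These
operators are self-adjoint, and they satisfy \eqref{eq:D} by \eqref{eq:braid}.
The space $\cK$ is the commutant of the $\Omega_e$.  A family of channel
functions $h_e(X_e)$ is admissible.  When these functions have mean zero,
\eqref{eq:five} is the statement $\cQ(h)\leq0$.

\begin{corollary}\label{cor:general}
Let $K$ be any compact Lie group and let $U_1,\dots,U_5$ be irreducible, with
$W\neq0$.  For every family $h$ of channel functions and all $G_e\in\End W$,
\[
 \cQ(h)\leq\norm{\Pi s(h)}^2
 \leq\Bigl\lVert s(h)-\sum_{e\in\cP_0}[\Omega_e,G_e]\Bigr\rVert^2 .
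\]
In particular, \eqref{eq:five} holds whenever the $\Omega_e$ act irreducibly on
$W$.
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:general}(i) and $\Pi D_e=0$.  In the irreducible case
$\cK$ consists of scalars, so $\Pi$ kills functions of mean zero.
\end{proof}

\begin{remark}\label{rem:sharp}
The functions $h_e=\Omega_e-\tau(\Omega_e)$ satisfy $\sum_{j\neq i}h_{ij}=0$.
As in \eqref{eq:triangle}, this gives $h_e=\sum_{f\perp e}h_f$, and so
$\cQ(h)=0$.  Thus Casimir eigenvalues always give equality in \eqref{eq:five}.
\end{remark}

\section{Classical groups and tensor product multiplicities}\label{sec:classical}

In this section $U_5=V$ is the vector representation, and the inner product on
$\fk$ is $-\tr_V(xy)$.

\begin{theorem}[Five-point inequality for classical groups]\label{thm:classical}
Inequality \eqref{eq:five} holds in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
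\item $K$ is $U(n)$, $\Sp(n)$ or $\Spin(2n+1)$.
\item $K=O(2n)$ with $n\geq2$, and $U_1,\dots,U_4$ remain irreducible under
$SO(2n)$.
\item $K=\Spin(2n)$ with $n\geq2$, and at least one of $U_1,\dots,U_4$ has a
highest weight with nonzero last coordinate.  In this case, whenever
$U_i=V_\lambda$ with $\lambda_n=0$, we require $h_{i5}$ to take equal values at
the highest weights $\lambda+e_n$ and $\lambda-e_n$.
\end{enumerate}
\end{theorem}

In case (b) the four highest weights have last coordinate zero.  So (b) and (c)
together cover all quadruples of highest weights of type~$D$.

Let $G$ be the complex group $GL(V)$, $\Sp(V)$ or $O(V)$ with Lie algebra
$\fg$.  We use Procesi's theorem~\cite[Sections~1, 2, 7 and~10]{Procesi}.  It
states that the algebra of $G$-equivariant polynomial maps
$(\End V)^m\to\End V$ is generated, over the invariant polynomials, by the $m$
coordinate matrices, together with their adjoints when $G$ preserves a form.
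Since $G$ is reductive, equivariant maps on $\fg^m$ extend to $(\End V)^m$.
The adjoint of $a\in\fg$ is $-a$.  Therefore:
\begin{equation}\label{eq:procesi}
 \begin{gathered}
 \text{every equivariant polynomial map $\fg^3\to\End V$ is a combination}\\
 \text{of words in the coordinates $a_1,a_2,a_3$ with invariant coefficients.}
 \end{gathered}
\end{equation}

\begin{proposition}\label{prop:center}
In each case of Theorem~\ref{thm:classical}, the unital algebra
$\cB\subseteq\End W$ generated by $\Omega_{15},\Omega_{25},\Omega_{35}$ has
scalar center.
\end{proposition}

\begin{proof}
Let $\cU=U(\fg)^{\otimes3}$ and $\cA=(\cU\otimes\End V)^G$.  The algebra $\cA$
contains $\Omega_{15},\Omega_{25},\Omega_{35}$, and it acts on $W$ through the
factors $1,2,3,5$.

We first check that $\cA\to\End W$ is onto.  Put
$M=U_1\otimes U_2\otimes U_3\otimes V$.  By Burnside's theorem,
$\cU\otimes\End V\to\End M$ is onto.  Hence $(\cU\otimes\End V)^K$ maps onto
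$\End_KM$, and so onto the endomorphisms of $W\cong\Hom_K(U_4^*,M)$.  In cases
(a) and (b), the $K$-invariants are exactly $\cA$.  In case (c) they form
$\cA\oplus\cA^-$, where $G$ acts on $\cA^-$ by the determinant.  Now
\eqref{eq:braid} shows that any three of the four operators $\Omega_{i5}$
generate $\cB$.  So we may renumber and assume $U_1=V_\lambda$ with
$\lambda_n\neq0$.  The Pfaffian element of the center of the first copy of
$U(\fg)$ lies in $\cA^-$.  It acts by a nonzero multiple of
$\prod_j(\lambda_j+n-j)\neq0$.  Multiplication by this element maps $\cA^-$
into $\cA$, so $\cA$ is again onto.

Let $\cU_d$ and $\cA_d$ be the Poincar\'e--Birkhoff--Witt filtrations.  Using
the trace form, $\cA_d/\cA_{d-1}$ is the space of homogeneous equivariant maps
$\fg^3\to\End V$ of degree $d$.  The symbol of $\Omega_{i5}$ is $a_i$.  By
\eqref{eq:procesi},
\begin{equation}\label{eq:generation}
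 \cA_d=\cU_d^G+\cA_{d-1}+\sum_{i=1}^3\Omega_{i5}\cA_{d-1}.
\end{equation}
Let $F\in\cU_d^G$ have symbol $\varphi$.  Then $[F,\Omega_{i5}]\in\cA_d$.  Its
symbol is the entrywise Poisson bracket $\{\varphi,a_i\}$, which is the matrix
commutator $[a_i,\nabla_i\varphi]$.  The gradient $\nabla_i\varphi$ is an
equivariant map of degree $d-1$.  Lifting it to $\cA_{d-1}$ gives
\begin{equation}\label{eq:gradient}
 [F,\Omega_{i5}]\in[\Omega_{i5},\cA_{d-1}]+\cA_{d-1}.
\end{equation}

Let $Z$ be a self-adjoint central element of $\cB$.  It commutes with
$\cA_0=\C$.  Suppose that it commutes with $\cA_{d-1}$.  By
\eqref{eq:gradient} and Lemma~\ref{lem:centralizer}, it commutes with
$\cU_d^G$.  By \eqref{eq:generation}, it then commutes with $\cA_d$.  So $Z$
commutes with all of $\End W$ and is a scalar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
The product $V_\lambda\otimes V$ is multiplicity free, and its constituents have
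the form $V_{\lambda+\eta}$ with $\eta$ a weight of $V$.  Put $l=\lambda+\rho$.
By \eqref{eq:eigen}, up to an affine change, the Casimir operator acts on
$V_{\lambda+\eta}$ by $1\pm2l_j$ if $\eta=\pm e_j$, and by $0$ if $\eta=0$.

These numbers can coincide in only two ways.  In type $B$, the weights
$\eta=0$ and $\eta=-e_n$ give the same value when $\lambda_n=0$, but then
$\lambda-e_n$ is not dominant.  In type $D$, the weights $\eta=\pm e_n$ give
the same value when $\lambda_n=0$.  In case (b) these two constituents form one
irreducible representation of $O(2n)$, and in case (c) we have assumed that
$h_{i5}$ does not distinguish them.

Thus $h_{i5}(X_{i5})$ is a polynomial in $\Omega_{i5}$, and it lies in $\cB$
for all $i\in[4]$.  Subtract the means from all the $h_e$.  The space $\cK$ lies
in the commutant of $\cB$.  So Proposition~\ref{prop:center} and
Lemma~\ref{lem:factor} give $\Pi h_{i5}=0$, and Theorem~\ref{thm:general}(iii)
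applies.
\end{proof}

\section{Minuscule factors and weight multiplicities}\label{sec:weights}

Call the three representations of Theorem~\ref{thm:B} $U_3,U_4,U_5$, with
$U_5=V$ minuscule.  Number the random weights $\eta_i$ and the functions $f_i$
in the same way.  The weight spaces of $V$ are lines, and its weights all have
the same length.  If $\eta$ is a weight of $V$ and $\alpha$ is a root with
$\ip\alpha\eta>0$, then $\eta-\alpha$ is a weight of $V$.  Put
\[
 M=U_3\otimes U_4,\qquad
 W_\infty=(M\otimes V)[\mu]=\bigoplus_\eta M[\mu-\eta]\otimes V[\eta].
\]
Let $1_\eta$ be the projection onto the summand indexed by $\eta$.

\begin{proposition}\label{prop:center-weights}
The algebra $\cB\subseteq\End W_\infty$ generated by $\Omega_{35}$,
$\Omega_{45}$ and the $1_\eta$ has scalar center.
\end{proposition}

\begin{proof}
Fix a basis vector in each $V[\eta]$.  An element $u\in U(\fg)^{\otimes2}$ of
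total weight $\eta-\eta'$ defines an operator $u_{\eta'\eta}$ from the summand
$\eta$ to the summand $\eta'$.  By Burnside's theorem for $M$, these operators
span $\End W_\infty$.

Let $e_\alpha$ be root vectors, and let $t_\eta$ be the Cartan element dual to
$\eta$.  For $i=3,4$, the diagonal blocks of $\Omega_{i5}$ are
$(t_\eta^{(i)})_{\eta\eta}$.  If $\eta$ and $\eta-\alpha$ are weights of $V$,
the corresponding block is $(e_\alpha^{(i)})_{\eta-\alpha,\eta}$ times a nonzero
scalar.  The other blocks vanish.  All blocks lie in $\cB$.

Let $Z$ be a self-adjoint central element of $\cB$.  We show by induction on
$d$ that $Z$ commutes with every $u_{\eta'\eta}$ with $\deg u\leq d$.  This is
clear for $d=0$.  Let $u$ be a monomial of degree $d$ in root vectors and
Cartan elements.

Suppose first that some root occurring in $u$ is not orthogonal to $\eta$.  The
roots in $u$ sum to $\eta-\eta'$, and
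\[
 \ip{\eta-\eta'}{\eta}=\tfrac12|\eta-\eta'|^2\geq0 .
\]
So $u$ contains a factor $e_\alpha^{(i)}$ with $\ip\alpha\eta>0$.  Modulo terms
of lower degree, $u=u'e_\alpha^{(i)}$ with $\deg u'=d-1$.  The corresponding
operator is $u'_{\eta',\eta-\alpha}(e_\alpha^{(i)})_{\eta-\alpha,\eta}$, which
commutes with $Z$.  By the displayed identity, this case includes every
monomial with $\eta'\neq\eta$.

It remains to treat $\eta'=\eta$.  Put $F=\sum_\zeta u_{\zeta\zeta}$, which
commutes with every $1_\zeta$.  The off-diagonal blocks of $[F,\Omega_{i5}]$ are
multiples of $[u,e_\alpha^{(i)}]_{\zeta-\alpha,\zeta}$.  They have degree at
most $d$, so they commute with $Z$ by the first case.  The diagonal block
$[u,t_\zeta^{(i)}]_{\zeta\zeta}$ is a multiple of $u_{\zeta\zeta}$.  It vanishes
if all roots in $u$ are orthogonal to $\zeta$, and otherwise the first case
applies to it.  By Lemma~\ref{lem:centralizer}, $Z$ commutes with $F$, and hence
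with $u_{\eta\eta}=F1_\eta$.  So $Z$ is a scalar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We may assume that $\E f_i(\eta_i)=0$.  Choose a regular dominant weight
$\kappa_0$ such that the numbers $\ip{\kappa_0}\eta$ are distinct for the
weights $\eta$ of $V$.  For large $N$ put
\[
 \kappa=N\kappa_0,\qquad U_1=V_\kappa,\qquad U_2=V_{\kappa+\mu}^*,
\]
and write $W_N$ and $\Pi_N$ for the corresponding $W$ and $\Pi$.

Fix a representation $U$.  By the Weyl character formula, if $\nu$ is far from
the walls, then $V_{\nu+\eta}$ occurs in $V_\nu\otimes U$ with multiplicity
$\dim U[\eta]$.  Hence, for distinct $i,j\in\{3,4,5\}$, the pair
$(X_{1i},X_{2j})$ has the law of
$(V_{\kappa+\eta_i},V^*_{\kappa+\mu-\eta_j})$.  For $i\in\{3,4,5\}$ set
\[
 h_{1i}(V_{\kappa+\eta})=h_{2i}(V^*_{\kappa+\mu-\eta})=f_i(\eta),
\]
and let the other four functions vanish.  Then
\begin{equation}\label{eq:Qweights}
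 \tfrac12\cQ(h)=\Var\Bigl(\sum_if_i(\eta_i)\Bigr)-2\sum_i\Var f_i(\eta_i).
\end{equation}
This number and the norms $\norm{h_e}$ do not depend on $N$.  We shall show
that $\norm{\Pi_Nh_{15}}$ and $\norm{\Pi_Nh_{25}}$ tend to zero.
Theorem~\ref{thm:general}(ii) and \eqref{eq:four} then give $\cQ(h)\leq o(1)$,
which proves the theorem.

Identify $W_N$ with the space of highest weight vectors of weight $\kappa+\mu$
in $V_\kappa\otimes M\otimes V$.  Let $v_\kappa\in V_\kappa$ be a unit highest
weight vector.  Write a unit vector $w\in W_N$ as
$v_\kappa\otimes\ell_N(w)+w'$.  Here $\ell_N(w)\in W_\infty$, and $w'$ involves
only weights $\kappa-\beta$ of $V_\kappa$, with $\beta$ in a fixed finite set of
nonzero sums of positive roots.  With suitably normalized root vectors, the
Casimir formula gives
\[
 2\sum_{\alpha>0}\norm{e_\alpha v}^2
 =\bigl(|\kappa+\rho|^2-|\kappa-\beta+\rho|^2\bigr)\norm v^2\geq cN\norm v^2
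 \qquad(v\in V_\kappa[\kappa-\beta]),
\]
where $c>0$.  On the other hand,
$e_\alpha^{(1)}w=-(e_\alpha^{(3)}+e_\alpha^{(4)}+e_\alpha^{(5)})w$ is bounded.
Hence $\norm{w'}=O(N^{-1/2})$.  Since $\dim W_N=\dim W_\infty$, the map
$\ell_N$ is an isomorphism for large $N$, and it is asymptotically isometric.

Use $\ell_N$ to transport operators to $W_\infty$.  The operators $\Omega_{35}$
and $\Omega_{45}$ are unchanged.  Since $\Omega_{15}$ has norm $O(N)$ on the
whole tensor product, and $\Omega_{15}+\Omega_{25}$ is bounded by
\eqref{eq:braid}, we have
\[
 \lim_{N\to\infty}\frac{\Omega_{15}}N=-\lim_{N\to\infty}\frac{\Omega_{25}}N
 =\sum_\eta\ip{\kappa_0}\eta1_\eta .
\]
By \eqref{eq:eigen}, the eigenvalue of $\Omega_{15}/N$ on the channel
$V_{\kappa+\eta}$ tends to $\ip{\kappa_0}\eta$.  So does the eigenvalue of
$-\Omega_{25}/N$ on the channel $V^*_{\kappa+\mu-\eta}$.  These limits are
distinct for distinct $\eta$, so both channel projections tend to $1_\eta$.
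Therefore $h_{15}$ and $h_{25}$ tend to the traceless element
$b=\sum_\eta f_5(\eta)1_\eta$ of $\cB$.

For $i=1,2$, let $k$ be a limit point of the bounded sequence $\Pi_Nh_{i5}$.
Then $k$ commutes with $\cB$.  Also $\norm k^2=\ip kb$, because
$\norm{\Pi_Nh_{i5}}^2=\ip{\Pi_Nh_{i5}}{h_{i5}}$.  By
Proposition~\ref{prop:center-weights} and Lemma~\ref{lem:factor}, $k=0$.
\end{proof}

\section{Adjoint orbits in every type}\label{sec:orbits}

Here $\fk$ is simple, and we may take $K$ simply connected.  Identify $\fk$
with its dual and give $\fk^4$ the Lie--Poisson bracket.  For
$\lambda\in\ft_+^4$, let $M_\lambda\subset\fk^4$ be the product of the four
orbits, with its invariant probability measure.  It is a symplectic leaf, and
$-A_5=A_1+\dots+A_4$ is the moment map of the diagonal action.  For
$e=\{i,j\}\in\cP_0$ put
\[
 \omega_e=\ip{A_i}{A_j},\qquad\xi_e=\{\omega_e,\,\cdot\,\}.
\]
The vector field $\xi_e$ is tangent to $M_\lambda$, and it preserves the
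measure and the function $A_5$.

A \emph{polynomial family} is a family in which each $h_{ij}$ is a real
polynomial in invariant polynomials of $A_i+A_j$ and invariant polynomials of
$A_5$.  We form $\cQ(h)$ and $s(h)$ in $L^2(M_\lambda)$.

\subsection{The classical limit}

\begin{lemma}\label{lem:limit}
For every $\lambda$, every polynomial family $h$, and all real polynomials $g_e$
on $\fk^4$,
\begin{equation}\label{eq:classical}
 \cQ(h)\leq\Bigl\lVert s(h)-\sum_{e\in\cP_0}\xi_eg_e\Bigr\rVert^2 .
\end{equation}
\end{lemma}

\begin{proof}
Averaging the $g_e$ over the diagonal action of $K$ does not increase the right
side, so we assume that they are invariant.  Both sides are continuous in
$\lambda$.  Rescaling $\lambda$ preserves the class of families $h$ and the span
of the functions $\xi_eg_e$.  We may therefore assume that each $\lambda_i$ is a
dominant integral weight.

Let $\mathbb V_N=\bigotimes_{i=1}^4V_{N\lambda_i}$, with normalized trace
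$\tau_N$.  For $x\in\fk^4$, viewed as a linear function, let $\hat x$ be the
action of $x$ divided by $\sqrt{-1}\,N$.  These operators are self-adjoint and
bounded uniformly in $N$.  Extend $g\mapsto\hat g$ to polynomials by
symmetrization.  The commutation relations give, in operator norm,
\[
 \hat f\hat g=\widehat{fg}+O(1/N),\qquad
 \sqrt{-1}\,N[\hat f,\hat g]=\widehat{\{f,g\}}+O(1/N).
\]
Moreover, $\tau_N(\hat g)\to\int_{M_\lambda}g$.  To see this, average $g$ over
$K^4$, which changes neither side.  Then $\hat g$ is a scalar, and it can be
computed on a unit highest weight vector $v$.  This vector satisfies
$\hat xv=\ip\lambda xv+O(N^{-1/2})$, so the scalar tends to $g(\lambda)$.

For $l\in[4]$, the sum $A_l+A_5$ is minus the sum of the other three $A_i$.  The
quantization of an invariant polynomial of $\sum_{i\in B}A_i$, for
$B\subseteq[4]$, is a central element of $U(\fg)$ acting diagonally on the
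factors in $B$.  Substitute these operators into $h_e$.  The operators involved
in one $h_e$ commute, and the result is $H_e=\hat h_e+O(1/N)$.

The algebra $\End_K\mathbb V_N$ is the direct sum of the algebras $\End W$ over
the possible fifth representations $U_5$.  On it, $\tau_N$ is a convex
combination of their normalized traces.  On each $W$, the operator $H_e$ is a
function of $X_e$.  Also $\Omega_e=N^2\hat\omega_e$ for $e\in\cP_0$.  Apply
Corollary~\ref{cor:general} to $H$ with $G_e=\sqrt{-1}\,\hat g_e/N$ on each $W$,
take the convex combination, and let $N\to\infty$.
\end{proof}

\subsection{Ergodicity}

\begin{proposition}\label{prop:ergodic}
For almost every $\lambda\in\ft_+^4$ the following holds.  If
$u\in L^2(M_\lambda)$ satisfies $\xi_eu=0$ as a distribution for all
$e\in\cP_0$, then $u$ agrees almost everywhere with a function of $A_5$.
\end{proposition}

\begin{proof}
Let $d=\dim\fk$, and let $\cL$ be the Lie algebra generated by the $\omega_e$
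under the Poisson bracket.  It is spanned by homogeneous $K$-invariant
polynomials.  Let $I\subseteq\R[\fk^4]$ be the ideal generated by the
coefficients of the forms $dF_1\wedge\dots\wedge dF_{3d}$ with $F_i\in\cL$.  We
write $\mathsf V(I)$ for its real zero set.

\emph{Step 1: $I\neq0$.}  For a Lie polynomial $\ell$ in three variables, put
$F_\ell=\ip{A_4}{\ell(A_1,A_2,A_3)}$.  If $F=F_\ell+O(|A_4|^2)$ and
$F'=F_{\ell'}+O(|A_4|^2)$, then $\{F,F'\}=F_{[\ell,\ell']}+O(|A_4|^2)$.
Starting from $\omega_{14},\omega_{24},\omega_{34}$, we see that each $F_\ell$
is the limit as $t\to0$ of $t^{-1}F(A_1,A_2,A_3,tA_4)$ for some $F\in\cL$.  It
therefore suffices to find a point where the $dF_\ell$ have rank at least $3d$.

A real semisimple Lie algebra is generated by two elements~\cite{Kuranishi}.
So we can choose $A$ such that $A_1,A_2,A_3$ generate $\fk$ and $A_4\neq0$.  Let
$(v_1,\dots,v_4)$ be a tangent vector at $A$ killed by all $dF_\ell$.  Let
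$\mathfrak s\subseteq\fk\otimes\R[\varepsilon]/(\varepsilon^2)$ be the real Lie
algebra generated by $A_i+\varepsilon v_i$ for $i\leq3$.  It projects onto
$\fk$, and the functional
\[
 x+\varepsilon y\longmapsto\ip{v_4}x+\ip{A_4}y
\]
vanishes on it.  Thus $\{y:\varepsilon y\in\mathfrak s\}$ is an ideal of $\fk$
orthogonal to $A_4$, and so it is zero.  Hence $\mathfrak s$ is the graph of a
derivation of $\fk$, which has the form $[b,\,\cdot\,]$.  So $v_i=[b,A_i]$ for
$i\leq3$, and the vanishing of the functional gives $v_4=[b,A_4]$.  The common
kernel of the $dF_\ell$ therefore has dimension at most $d$.

\emph{Step 2: the hypersurface part of $\mathsf V(I)$.}  Write $I=PJ$, where $P$
is a greatest common divisor of the elements of $I$.  Then $\mathsf V(J)$ has
codimension at least two.  The ideal $I$ is homogeneous and $K$-stable, so $P$
is homogeneous and $K$-invariant.

The Lie derivative along $\xi_e$ of $dF_1\wedge\dots\wedge dF_{3d}$ is a sum of
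forms of the same kind.  Hence $\xi_eI\subseteq I$.  It follows that $P$ divides
$g\,\xi_eP$ for every $g\in J$, and so $\xi_eP=c_eP$ for a polynomial $c_e$.
Since $\xi_e$ raises degrees by one, $c_e$ is a $K$-invariant linear function.
Thus $c_e=0$, and $P$ Poisson commutes with $\cL$.

\emph{Step 3: connectedness.}  Call $A\in\fk^4$ \emph{good} if
$A\notin\mathsf V(I)$, each of $A_1,\dots,A_4$ is regular, and their common
centralizer in $\fk$ is zero.  The good points form an open set of full
measure.  On this set the semialgebraic map
\[
 \Phi(A)=([A_1],\dots,[A_4],A_5)
\]
is a submersion.  At a good point the $K$-orbit has dimension $d$, so the
differentials of $\cL$ span the annihilator of its tangent space.  The
Hamiltonian vector fields of $\cL$ therefore span the symplectic orthogonal of
the orbit in $M_\lambda$.  This is the tangent space to the fiber of $\Phi$.

Consider the nonempty fibers $\Sigma$ of $\Phi$.  The moment map of a compact
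connected group on a compact connected symplectic manifold has connected
fibers~\cite{Kirwan}, so $\Sigma$ is connected.  After we discard a null set of
values, two more properties hold.  By Sard's theorem, $\Sigma$ is a regular
level set in a product of regular orbits.  It is then an analytic manifold whose
good points form $\Sigma\setminus\mathsf V(I)$.  By the fiber dimension formula
for semialgebraic maps, $\Sigma\cap\mathsf V(J)$ has codimension at least two in
$\Sigma$.

Suppose that such a fiber contains a good point.  By Step~2, $P$ is a nonzero
constant on $\Sigma$ near that point, and hence on all of $\Sigma$ by
analyticity.  So the good points of $\Sigma$ form
$\Sigma\setminus\mathsf V(J)$, which is connected.

By Fubini's theorem, for almost every $\lambda$ the good points have full
measure in $M_\lambda$, and they form a connected or empty subset of almost
every fiber of $A_5$.  The distribution $u$ is killed by all brackets of the
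$\xi_e$.  So in each submersion chart around a good point, $u$ agrees almost
everywhere with a function of $A_5$.  Cover the good points by countably many
such charts.  For almost every value of $A_5$, these functions agree on all
overlaps that meet the fiber.  By connectedness they take a single value there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We claim that every polynomial family satisfies
\begin{equation}\label{eq:conditional}
 \cQ(h)\leq\bigl\lVert\E[s(h)\mid A_5]\bigr\rVert^2 .
\end{equation}
First let $\lambda$ be as in Proposition~\ref{prop:ergodic}.  Polynomials are
dense in $C^1(M_\lambda)$, and the $\xi_e$ preserve the measure.  So the
orthogonal complement of all the functions $\xi_eg_e$ consists exactly of the
functions of $A_5$.  Taking the infimum in \eqref{eq:classical} gives
\eqref{eq:conditional}.

Now let $\lambda$ be any quadruple for which $A_5$ has a density.  Consider the
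analytic map
\[
 \Psi_\lambda:K^4\to\fk,\qquad k\longmapsto-\sum_i\Ad(k_i)\lambda_i .
\]
By Sard's theorem it is a submersion somewhere, and hence almost everywhere.
Choose $\lambda'\to\lambda$ with $\lambda'$ as in
Proposition~\ref{prop:ergodic}.  Let $p_{\lambda'}$ and $q_{\lambda'}$ be the
densities of the images of $dk$ and $s(h)\,dk$ under $\Psi_{\lambda'}$.  They
converge in $L^1$ to $p_\lambda$ and $q_\lambda$.  Indeed, after discarding a
part of $dk$ of arbitrarily small mass, we can use a partition of unity
subordinate to finitely many submersion charts of $\Psi_\lambda$.  In each
chart, convergence follows from the change of variables formula.

The right side of \eqref{eq:conditional} equals $\int q_\lambda^2/p_\lambda$.
We have $|q_{\lambda'}|\leq Cp_{\lambda'}$ with $C$ independent of $\lambda'$,
and the function $q^2/p$ is Lipschitz on the cone $|q|\leq Cp$.  So
\eqref{eq:conditional} passes to the limit.

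Invariant polynomials separate adjoint orbits.  By the Stone--Weierstrass
theorem, \eqref{eq:conditional} extends to all square integrable families
$h_e(X_e,Y)$.  Finally, $\E[s(h)\mid A_5]=\E[s(h)\mid Y]$ by $K$-invariance, and
this vanishes under the hypothesis of the theorem.
\end{proof}

\section{Consequences and applications}\label{sec:applications}

\subsection{Hodge--Riemann inequalities}

Let $K$ be as in Theorem~\ref{thm:A}, with vector representation $V$.  Fix
irreducible representations $U_1,U_2,U_3$.  Let $I$ be the set of constituents
of $U_1\otimes V$.  For a constituent $\sigma$ of $U_1\otimes V\otimes V$, let
$I_\sigma$ be the set of $\pi\in I$ such that $\sigma$ occurs in
$\pi\otimes V$.

\begin{corollary}\label{cor:HR}
The following quadratic form on $\R^I$ has at most one positive eigenvalue:
\[
 q(a)=\sum_\sigma c(\sigma,U_2,U_3)
 \Bigl(\frac2{|I_\sigma|}\Bigl(\sum_{\pi\in I_\sigma}a_\pi\Bigr)^2
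 -\sum_{\pi\in I_\sigma}a_\pi^2\Bigr).
\]
\end{corollary}

\begin{proof}
Take $U_4=U_5=V$.  If $W=0$, then $q=0$.  Otherwise put $h_{14}=h_{15}=a$ and
$h_{23}=2\E[a(X_{14})\mid X_{23}]$, and let the other functions vanish.  By
\eqref{eq:law}, $\cQ(h)=2q(a)/\dim W$.  So $q\leq0$ on the hyperplane
$\E a(X_{14})=0$.
\end{proof}

Let $K=U(n)$ and $U_1=V_\nu$.  Then $I$ is the set of indices $i$ with $\nu+e_i$
dominant.  Each bracket in $q$ is either $2a_ia_j$ or $a_i^2$.  Dropping the
nonnegative diagonal terms that come from vertical dominoes, we find that
\[
 \bigl(c(V_{\nu+e_i+e_j},U_2,U_3)\bigr)_{i,j\in I}
\]
has at most one positive eigenvalue.  Now
$K_{\lambda/\mu,\beta}=\ip{s_\lambda}{s_\mu h_\beta}$ is the
Littlewood--Richardson coefficient $c^{\nu}_{\lambda\gamma}$, where $\nu/\gamma$
consists of widely separated rows of lengths $\beta_i$ above a copy of $\mu$.
So the matrices $(K_{\lambda/\mu,\beta+e_i+e_j})_{i,j}$ of~\cite{ND} occur as
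principal submatrices.

\begin{example}\label{ex:sp4}
Let $L$ be the $14$-dimensional representation of $\mathfrak{sp}_4$, with
highest weight $(2,2)$.  Its nonzero weights are $(\pm2,\pm2)$, $(\pm2,0)$,
$(0,\pm2)$ and $(\pm1,\pm1)$, each of multiplicity one.  The root string
$(2,-2),(1,-1),(0,0)$ has multiplicities $1,1,2$, so it is not log-concave.

Apply Theorem~\ref{thm:B} to $L,\C^4,\C^4$ with $\mu=(2,0)$.  Take $f'=f''=a$
and $f=2\E[a(\eta')\mid\eta]$.  Order the weights of $\C^4$ as
$e_1,e_2,-e_2,-e_1$.  Then \eqref{eq:three} says that
\[
 \begin{pmatrix}7&5&5&3\\5&3&3&1\\5&3&3&1\\3&1&1&-1\end{pmatrix}
\]
is negative semidefinite on the vectors $a$ of mean zero.  This matrix has one
positive, one negative and two zero eigenvalues.
\end{example}

\begin{example}\label{ex:volume}
The linear forms $x_1+x_2$, $x_2+x_3$ and $x_1+x_2+x_3$ are realizable volume
polynomials, and the last is a minuscule character.  The monomial $x_1x_2x_3$
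arises in their product from the index choices $(1,2,3)$, $(1,3,2)$ and
$(2,3,1)$.  Let $\chi_1,\chi_2,\chi_3$ be the indicators of these three equally
likely outcomes.  Then $f=\chi_3$, $f'=-\chi_1$ and $f''=\chi_3-\chi_1$ depend
only on the first, second and third choice respectively.  The left side of
\eqref{eq:three} is $24/9$ and the right side is $20/9$.  So \eqref{eq:three}
is not a consequence of volume realizability.
\end{example}

\subsection{Spectral gaps}

Let $U_1,\dots,U_m$ be irreducible representations of a compact connected Lie
group.  Choose weights $\eta_1,\dots,\eta_m$ with a fixed sum, with probability
proportional to $\prod_i\dim U_i[\eta_i]$.  Let $E_{ij}$ be conditional
expectation given all the weights other than $\eta_i$ and $\eta_j$.

\begin{corollary}\label{cor:pairs}
If all but at most two of the $U_i$ are minuscule, then every nonzero eigenvalue
of $L=\sum_{i<j}(1-E_{ij})$ is at least $1$.
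\end{corollary}

\begin{proof}
For a three-element set $t\subseteq[m]$, put $L_t=\sum_{e\subset t}(1-E_e)$.
Condition on the weights outside $t$.  Theorem~\ref{thm:B} bounds by $\sqrt2$
the norm of the map $(f,f',f'')\mapsto f+f'+f''$ on functions of mean zero.
Passing to the adjoint gives $\sum_{e\subset t}E_e\leq2$ on functions of mean
zero.  Hence $L_t^2\geq L_t$.  Projections for disjoint pairs commute, so
\[
 L^2-L=\sum_t(L_t^2-L_t)+\sum_{e\cap f=\varnothing}(1-E_e)(1-E_f)\geq0 .
 \qedhere
\]
\end{proof}

Now let $\fk$ be simple and $m\geq2$.  Let $B_0,\dots,B_m$ be independent, with
$B_0$ uniform on a regular orbit and $B_1,\dots,B_m$ uniform on one nonzero
orbit $\mathcal O$.  Put $S_i=[B_0+\dots+B_i]$.  For $0<i<m$, let $E_i$ be
conditional expectation given all $S_j$ with $j\neq i$.

\begin{corollary}\label{cor:bridge}
Every square integrable function $f(S_1,\dots,S_m)$ satisfies
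\[
 \sum_{i=1}^{m-1}\norm{f-E_if}^2
 \geq\Bigl(1-\cos\frac\pi m\Bigr)\bigl\lVert f-\E[f\mid S_m]\bigr\rVert^2 .
\]
\end{corollary}

\begin{proof}
The orbit $\mathcal O$ spans $\fk$, so almost every element of it has all root
components nonzero.  Such an element and a regular element of $\ft_+$ have zero
common centralizer.  Hence the sum of independent uniform elements of a regular
orbit and of $\mathcal O$ has a density.  It follows that $(S_i)$ is a Markov
chain whose states are almost surely regular.

By Sard's theorem, the transition density is positive almost everywhere on the
set of possible transitions.  This set is convex, because the triples
$([A],[B],[A+B])$ form a convex cone~\cite{BS}.  So the law of
$(S_1,\dots,S_m)$ is equivalent to Lebesgue measure on an open convex set.  Put
$R_i=1-E_i$ and $L=\sum_iR_i$.  A function in $\ker L$ does not depend on any of
$S_1,\dots,S_{m-1}$ separately.  By convexity it is a function of $S_m$.

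Condition on $S_0,\dots,S_{i-1}$.  Apply Theorem~\ref{thm:C} with
$A_1=B_0+\dots+B_{i-1}$ and $(A_2,A_3,A_4)=(B_i,B_{i+1},B_{i+2})$.  The
variables $X_{12}$, $X_{45}$ and $Y$ determine, and are determined by, $S_i$,
$S_{i+1}$ and $S_{i+2}$ respectively.  Let $a=a(X_{12},Y)$ and $b=b(X_{45},Y)$
have mean zero given $Y$.  For $j=2,3,4$ take $h_{1j}=a(X_{1j},Y)$ and
$h_{j5}=b(X_{j5},Y)$, and let the other functions vanish.  Since $A_2,A_3,A_4$
are exchangeable, we obtain
\[
 12\,\E[ab]\leq3\,\E[a^2]+3\,\E[b^2].
\]

By the Markov property, this says that the ranges of $E_i$ and $E_{i+1}$, taken
modulo their intersection, make an angle with cosine at most $1/2$.  The same
then holds for their orthogonal complements~\cite{Halmos}.  The intersection of
the complements contributes nonnegatively, so
\[
 \re\ip{R_if}{R_{i+1}f}\geq-\tfrac12\norm{R_if}\,\norm{R_{i+1}f}.
\]
For $|i-j|\geq2$ the projections $R_i$ and $R_j$ commute, and
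$\ip{R_if}{R_jf}\geq0$.  With $r_i=\norm{R_if}$ we get
\[
 \norm{Lf}^2\geq\sum_{i=1}^{m-1}r_i^2-\sum_{i=1}^{m-2}r_ir_{i+1}
 \geq\Bigl(1-\cos\frac\pi m\Bigr)\sum_{i=1}^{m-1}r_i^2
 =\Bigl(1-\cos\frac\pi m\Bigr)\ip{Lf}f .
\]
Thus $L\geq1-\cos(\pi/m)$ on the orthogonal complement of its kernel.
\end{proof}

\end{document}
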